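\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Eigenfunctions Determine the Localization Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Daubechies, the time-frequency localization operators with Gaussian window on concentric discs all have the same eigenfunctions. We prove that this is the only way in which eigenfunctions can fail to determine a Jordan domain. If the operators of two Jordan domains have infinitely many eigenfunctions in common, then the domains are equal or they are concentric discs. Nothing is assumed about the eigenvalues or the regularity of the boundaries. This solves, for Jordan domains, the inverse problem posed by Abreu and D\"orfler, who treated the case of a Hermite eigenfunction. We also show that any two eigenfunctions suffice when the boundary contains no analytic arc, and we obtain uniqueness results for domains with holes.
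\end{abstract}

\maketitle

\section{Introduction}
\begin{center}
\emph{Tanquam ex ungue leonem.} (As the lion is known by its claw.)\\
{\scriptsize (attributed to Johann Bernoulli)}
\end{center}
\medskip

A time-frequency filter is meant to keep the part of a signal that lies in a given region of the time-frequency plane, and to discard the rest. Certain signals pass through such a filter with their shape intact and are merely attenuated. These are its eigenfunctions. They are the signals one would like to transmit, and they are natural data from which to identify an unknown filter.

Filters that cut off time and frequency separately were studied by Landau, Pollak and Slepian, see \cite{Sl}. Filters adapted to an arbitrary region were introduced by Daubechies \cite{Da}, and we recall her definition. Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and $\pi(x,\xi)\varphi(t)=e^{2\pi i\xi t}\varphi(t-x)$. The Gabor transform of $f\in L^2(\R)$ is $\mathcal V_\varphi f(x,\xi)=\langle f,\pi(x,\xi)\varphi\rangle$, and the \emph{localization operator} of a bounded set $\Omega\subset\R^2$ is
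\[
H_\Omega f=\int_\Omega \mathcal V_\varphi f(x,\xi)\,\pi(x,\xi)\varphi\,dx\,d\xi .
\]
Daubechies showed that for every disc centered at the origin the eigenfunctions of $H_\Omega$ are the Hermite functions. Abreu and D\"orfler \cite{AD} reversed the point of view and raised the \emph{inverse problem of time-frequency localization}:
\begin{itemize}
\item Do the eigenfunctions of $H_\Omega$ determine $\Omega$?
\end{itemize}

They proved that a simply connected domain with a Hermite eigenfunction is a disc. Later work has mostly concerned approximate recovery, from accumulated spectrograms \cite{AGR,APR} or from filtered noise \cite{RS}. The closest earlier work on exact recovery is that of Ramos \cite{Ra}. He gave new proofs of the theorem of \cite{AD} and showed that it fails for domains with a hole. He also constructed, for given $\lambda\in(0,1)$, perturbed discs on which a prescribed small Hermite perturbation of the Gaussian is an eigenfunction with eigenvalue $\lambda$. Taking two values of $\lambda$, one sees that a single eigenfunction need not determine a non-circular domain. To our knowledge, the question above has not been answered for any Jordan domain other than a disc.

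Our main result answers it for all of them. A \emph{Jordan domain} is the interior of a Jordan curve, and eigenfunctions are always counted up to linear dependence.

\begin{theorem}\label{T1}
Let $\Omega_1$ and $\Omega_2$ be Jordan domains. If $H_{\Omega_1}$ and $H_{\Omega_2}$ have infinitely many eigenfunctions in common, then either $\Omega_1=\Omega_2$, or $\Omega_1$ and $\Omega_2$ are concentric discs.
\end{theorem}

The common eigenfunctions may form an arbitrarily sparse subsequence of each eigenbasis, and neither their eigenvalues nor their positions in the two spectra need be known. For system identification this means that a filter of this type, unless it is circular, is determined by the signals it leaves undistorted, with no measurement of their attenuation. The theorem also shows that Daubechies' discs give the only commuting pairs of distinct operators in this class. The statement is special to indicator functions: in Section~\ref{symbols} we exhibit positive analytic symbols on confocal ellipses whose operators have all their eigenfunctions in common.

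To include holes, we say that a measurable set $\Omega$ has \emph{outer boundary} $\Gamma$ if $\Gamma$ is a Jordan curve with interior $G\supset\Omega$, and $G\setminus\Omega$ lies in a compact subset of $G$. We call $\Gamma$ \emph{regular} if it is of class $C^{1,\alpha}$ for some $\alpha>0$, or piecewise analytic without cusps.

\begin{theorem}\label{T2}
Let $\Omega_1,\Omega_2$ have regular outer boundaries $\Gamma_1,\Gamma_2$.
\begin{enumerate}
\item[(a)] If $H_{\Omega_1}$ and $H_{\Omega_2}$ have infinitely many eigenfunctions in common, then $\Gamma_1$ and $\Gamma_2$ are equal or are concentric circles.
\item[(b)] Suppose that $\Gamma_1$ has a corner, or contains an arc with no analytic subarc. If $H_{\Omega_1}$ and $H_{\Omega_2}$ have a common orthonormal basis of eigenfunctions, then $\Omega_1=\Omega_2$ up to a null set.
\end{enumerate}
\end{theorem}

For a typical domain much less data is needed.

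\begin{theorem}\label{T3}
Let $\Omega_1$ be a Jordan domain whose boundary contains no analytic arc, and let $\Omega_2$ be any Jordan domain. If $H_{\Omega_1}$ and $H_{\Omega_2}$ have two eigenfunctions in common, then $\Omega_1=\Omega_2$.
\end{theorem}

The methods come from complex analysis. The plan of first reducing to level curves of a conformal map, and then comparing strong asymptotics, is modelled on Szeg\H{o}'s study of polynomials that are orthogonal on several curves \cite{Sz}. For doubly orthogonal systems of analytic functions in general, see \cite{GPS}. Potential theory was used for the eigen\emph{values} of $H_\Omega$ in \cite{FP}. The boundary identity \eqref{bdry} below is a standard device in inverse potential theory \cite{Ch}, and was brought to localization operators in \cite{Ra}. We need asymptotics for eigen\emph{functions}, and a way around their unavailability on rough domains. The latter comes from the observation that two common eigenfunctions already force the boundary to contain analytic arcs.

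Section~\ref{S2} studies the eigenfunctions in the complex domain. Section~\ref{S3} contains the proofs of Theorems~\ref{T1} and~\ref{T2}, and Section~\ref{S4} the proof of Theorem~\ref{T3}.

\section{Double orthogonality and Cauchy transforms}\label{S2}

\subsection{Eigenfunctions of localization operators}
Let $dA$ be Lebesgue measure on $\C$ and $d\mu=\pi^{-1}e^{-|z|^2}dA$. The Fock space $\mathcal F$ consists of the entire functions in $L^2(\mu)$. Its monomials are orthogonal, with $\|z^k\|^2=k!$. We define $T_\Omega$ on $\mathcal F$ by
\[
\langle T_\Omega F,P\rangle=\int_\Omega F\,\ol P\,d\mu .
\]
This operator is compact, positive and injective. The unitary map $F\mapsto e^{\bar az-|a|^2/2}F(z-a)$ intertwines $T_\Omega$ and $T_{\Omega+a}$, so we are free to translate.

Throughout this section $\Omega$ has outer boundary $\Gamma$, with interior $G$ and exterior $D$. By the mean value property and the maximum principle, for $P$ entire and $K\subset G$ compact,
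\begin{equation}\label{norms}
\sup_K|P|+\|P\|_{L^2(G)}\le C_K\|P\|_{L^2(\Omega,\mu)} .
\end{equation}
Let $\Phi:D\to\{|w|>R\}$ be the conformal map with $\Phi(z)=z+O(1)$ at infinity, and let $\psi=\Phi^{-1}$. Both extend to homeomorphisms of the closures. The Green function of $D$ is $g=\log(|\Phi|/R)$, and we put $g=0$ on $\ol G$.

Let $F=\sum f_kz^k$ be an eigenfunction of $T_\Omega$ of norm one, with eigenvalue $\lambda$. Its Cauchy transform
\[
Q(z)=\int_\Omega\frac{\ol{F(t)}}{z-t}\,d\mu(t)
\]
is continuous on $\C$ and holomorphic in $D$. Since $\int_\Omega t^k\ol F\,d\mu=\lambda k!\ol{f_k}$, near infinity we have
\begin{equation}\label{borel}
Q=\lambda B,\qquad B(z)=\sum_{k\ge0}k!\,\ol{f_k}\,z^{-k-1}.
\end{equation}
\emph{The function $B$ depends on $F$ alone}, and \eqref{borel} continues it to $\ol D$. For $P$ entire, integration over a curve surrounding $\ol G$ gives
\begin{equation}\label{pair}
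\frac1{2\pi i}\oint PB\,dz=\frac1\lambda\int_\Omega P\,\ol F\,d\mu ,
\end{equation}
and this equals $\langle P,F\rangle$ if $P\in\mathcal F$.

Fix $z_*\in G$, write $F^*(t)=\ol{F(\bar t)}$, and define the entire function
\[
J(z,s)=\int_{\bar z_*}^{s}F^*(t)e^{-zt}\,dt .
\]
In the interior of $\Omega$, both $J(z,\bar z)$ and $Q(z)$ have $\bar\partial$-derivative $\ol{F(z)}e^{-|z|^2}$. Hence $h(z)=J(z,\bar z)-Q(z)$ is continuous on $\C$ and holomorphic in the interior of $\Omega$, and
\begin{equation}\label{bdry}
J(z,\bar z)=\lambda B(z)+h(z),\qquad z\in\Gamma .
\end{equation}

\subsection{The growth of eigenfunctions}
In this subsection and the next, $F$ runs through a sequence of normalized eigenfunctions with $\lambda\to0$. We suppress the index. Limits refer to this sequence, and constants are uniform along it. Let $N=N(\lambda)$ be the least integer with $N!\,\lambda\ge1$.

\begin{proposition}\label{growth}
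We have $N^{-1}\log(|F|/\sqrt\lambda)\to g$ in $L^1_{\rm loc}(D)$.
\end{proposition}

\begin{proof}
We may assume $0\in G$. Put $f=F/\sqrt\lambda=\sum\alpha_kz^k$ and $q=\sqrt\lambda B=\sum\beta_kz^{-k-1}$. Then $\|f\|_{L^2(\Omega,\mu)}=1$, and so $|q(z)|\le1/\operatorname{dist}(z,\Gamma)$ in $D$. From $|f_k|\le(k!)^{-1/2}$ and the definition of $N$,
\[
|\alpha_{N+m}|\le(m!)^{-1/2},\qquad|\beta_{N-1-m}|\le(m!)^{-1/2}.
\]
Fix $\varepsilon\in(0,1)$. Discard the terms of $f$ with $k>(1+\varepsilon)N$ and the terms of $q$ with $k<(1-\varepsilon)N$. The discarded sums decay faster than any exponential in $N$, locally uniformly in $\C$ and in $D$ respectively.

What remains of $f$ is a polynomial of degree at most $(1+\varepsilon)N$. By \eqref{norms} it is bounded on each compact subset of $G$. Apply the Bernstein--Walsh inequality on closed Jordan domains exhausting $G$, whose Green functions converge to $g$ locally uniformly in $D$. What remains of $q$ is bounded on each curve $\{g=\delta\}$, $\delta>0$, and vanishes at infinity to order at least $(1-\varepsilon)N$. So it is $O(e^{-(1-\varepsilon)N(g-\delta)})$ on $\{g\ge\delta\}$. As $\varepsilon$ and $\delta$ are arbitrary,
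\[
N^{-1}\log|f|\le g+o(1),\qquad N^{-1}\log|q|\le-g+o(1)
\]
locally uniformly in $D$.

By \eqref{pair}, $\oint fq\,dz=2\pi i$ on the curve $\{g=1\}$. Therefore the subharmonic functions $u=N^{-1}\log|f|-g$ satisfy $\max_{\{g=1\}}u\ge-o(1)$. By the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{Ho}, every subsequence has a further subsequence converging in $L^1_{\rm loc}(D)$ to a subharmonic function that is $\le0$ and attains the value $0$. That function vanishes identically.
\end{proof}

\begin{lemma}\label{laplace}
Suppose that every compact subset of $D$ is eventually free of zeros of $F$. Then the convergence in Proposition~\ref{growth} is locally uniform, and $F'/(NF)\to\Phi'/\Phi$. Moreover, uniformly for $z$ in bounded sets:
\begin{enumerate}
\item[(a)] $|F(Z)|+|J(z,\bar Z)|\le\sqrt\lambda\,e^{o(N)}$, uniformly for $Z\in\ol G$;
\item[(b)] locally uniformly for $Z=\psi(w)\in D$,
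\[
J(z,\bar Z)=N^{-1}\,\ol{w\psi'(w)F(Z)}\;e^{-z\bar Z}\,(1+o(1)).
\]
\end{enumerate}
In particular $|J(z,\bar Z)|=\sqrt\lambda\,e^{Ng(Z)+o(N)}$ for $Z\in D$.
\end{lemma}

\begin{proof}
Harmonic functions that converge in $L^1_{\rm loc}$ converge locally uniformly with their derivatives. This gives the first assertions. By the maximum principle, $|F|\le\sqrt\lambda\,e^{(\delta+o(1))N}$ on $\{g\le\delta\}$. Any two points of this set are joined within it by a path of length at most $C_\delta$, and (a) follows.

For (b), note that $\ol{J(z,\bar Z)}=\int_{z_*}^ZF(t)e^{-\bar zt}dt$. Take $\delta<g(Z)$. Integrate first inside $\{g\le\delta\}$, which gives a negligible contribution, and then along $t=\psi(\tau w)$, $\tau\le1$. On this arc $F(t)/F(Z)=\tau^{N(1+o(1))}$ uniformly. Substitute $\tau=1-\sigma/N$ and use dominated convergence.
\end{proof}

\subsection{Strong asymptotics}
Now let $\Gamma$ be regular, and translate so that $\psi(w)=w+O(1/w)$. Let $P_k$ be the polynomial part of $\Phi^k\Phi'$ at infinity, and let $u_k=\sqrt{k+1}\,R^{-k-1}P_k$. We use the following known facts \cite[\S\S1--2]{BS}. The Gram matrix of $(u_k)_{k\ge0}$ in $L^2(G,dA/\pi)$ has the form $I-M$, where
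\begin{equation}\label{grunsky}
M\ge0,\qquad\|M\|<1,\qquad M_{kk}\to0 .
\end{equation}
The first two properties are the Grunsky inequality for quasicircles. The third is due to Suetin \cite{Su} for $C^{1,\alpha}$ curves and to Stylianopoulos \cite{St} for piecewise analytic curves without cusps.

Hardy spaces below refer to the exterior of a circle, including the point at infinity. Let $L\in H^2(|w|>R)$ be determined by $L(\infty)=0$ and
\begin{equation}\label{szego}
2\operatorname{Re}L-|\psi|^2=\text{const}\qquad\text{a.e. on }|w|=R .
\end{equation}
Define $x_k$ and $y_k$ by
\[
F(\psi(w))\psi'(w)=\sum_{k\in\mathbb Z}x_kw^k,\qquad B(\psi(w))=\sum_{k\ge0}y_kw^{-k-1}.
\]

\begin{proposition}\label{strong}
There are integers $n=n(F)\to\infty$ such that:
\begin{enumerate}
\item[(a)] $x_ny_n\to1$ and $\sum_{k\ge0,\,k\ne n}|x_ky_k|\to0$;
\item[(b)] $|x_n|^2R^{2n+2}/(n\lambda)$ has a finite positive limit;
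\item[(c)] locally uniformly for $R<|w|<\infty$,
\[
a(w):=\frac{F(\psi(w))\psi'(w)}{x_nw^n}\to e^{L(w)},\qquad b(w):=\frac{w^{n+1}B(\psi(w))}{y_n}\to e^{-L(w)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: bounds from the Fock space.} Differentiating the Faber expansion of a primitive of $F$ gives $F=\sum_{k\ge0}x_kP_k$, locally uniformly in $\C$. By a change of variable and \eqref{pair},
\[
x_k=\frac1{2\pi i}\oint F\Phi^{-k-1}dz,\qquad y_k=\frac1{2\pi i}\oint P_kB\,dz=\langle P_k,F\rangle .
\]
In particular $\sum_{k\ge0} x_ky_k=1$. We claim that
\begin{equation}\label{xy}
|x_k|\le C/\sqrt{k!},\qquad|y_k|\le C\sqrt{k!}.
\end{equation}
It suffices to consider large $k$. Since $\Phi(z)=z(1+O(z^{-2}))$, we have $|\Phi|^{\pm k}\le C\rho^{\pm k}$ on the circle $|z|=\rho=\sqrt k/2$. Hence the coefficient of $z^{k-m}$ in $P_k$ is $O(\rho^m)$. Using $k!/(k-m)!\ge(k/e)^m$, we get $\|P_k\|^2\le Ck!\sum_m(e/4)^m$, which bounds $y_k$. Likewise, $\oint z^{k+m}\Phi^{-k-1}dz$ vanishes for $m<0$ and is $O(\rho^m)$ for $m\ge0$. Since $|f_{k+m}|\le(k!\,k^m)^{-1/2}$, this bounds $x_k$.

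\emph{Step 2: the index $n$.} Write $f=F/\sqrt\lambda=\sum\xi_ku_k$ and $\eta_k=\int_\Omega u_k\ol f\,d\mu$. Then
\[
\xi_k=\frac{R^{k+1}x_k}{\sqrt{(k+1)\lambda}},\qquad\eta_k=\frac{\sqrt{(k+1)\lambda}\,y_k}{R^{k+1}} .
\]
Both sequences are bounded in $\ell^2$, by \eqref{norms} and \eqref{grunsky}. With $d_k=\sqrt{(k+1)!\,\lambda}\,R^{-k-1}$, the bounds \eqref{xy} read $|\xi_k|\le C/d_k$ and $|\eta_k|\le Cd_k$.

Let $n$ be the first index with $d_n\ge(n+1)^{-1/4}$. Then $n\to\infty$ and $d_{n-1}\to0$. Since $d_{k+1}/d_k=\sqrt{k+2}/R$, also $d_{n+1}\to\infty$, and
\begin{equation}\label{tails}
\sum_{k>n}|\xi_k|^2\le Cd_{n+1}^{-2}\to0,\qquad\sum_{k<n}|\eta_k|^2\le C(\lambda+d_{n-1}^2)\to0 .
\end{equation}
As $\xi_k\eta_k=x_ky_k$, (a) follows from the Cauchy--Schwarz inequality. In particular, $|\xi_n|$ and $|\eta_n|$ are bounded away from zero.

\emph{Step 3: test functions.} By \eqref{grunsky}, if $v=\sum v_lu_l$ is an entire function ranging over a bounded subset of $L^2(G)$, then
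\begin{equation}\label{coef}
\frac1\pi\int_Gv\,\ol{u_k}\,dA=v_k+o(1)\qquad(k\to\infty),
\end{equation}
uniformly in $v$. Also, $u_k\to0$ weakly in $L^2(G)$, hence locally uniformly in $G$.

For a trigonometric polynomial $t(\theta)=\sum t_me^{im\theta}$ put $U=\sum t_mu_{n+m}$. We claim that for every continuous function $\chi$ on $\ol G$,
\begin{equation}\label{meas}
\frac1\pi\int_\Omega\chi|U|^2dA\to\int_0^{2\pi}\chi(\psi(Re^{i\theta}))\,|t|^2\,\frac{d\theta}{2\pi}.
\end{equation}
We may replace $\Omega$ by $G$. Let $p$ be a polynomial and $l\ge\deg p$. The coefficient of $P_l$ in $pP_k$ is
\[
\frac1{2\pi i}\oint pP_k\Phi^{-l-1}dz=\frac1{2\pi i}\oint p(\psi(w))\,w^{k-l-1}dw .
\]
Together with \eqref{coef}, this proves \eqref{meas} for $\chi=p$, and hence for $\chi=\bar p$. By Walsh's theorem such functions span a dense subspace of $C(\Gamma)$. Since $U\to0$ locally uniformly in $G$, \eqref{meas} holds in general.

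\emph{Step 4: the limit.} Pass to a subsequence along which $\xi_{n+m}\to\xi_m^*$ and $\eta_{n+m}\to\eta_m^*$ for each $m\in\mathbb Z$. By \eqref{tails}, $\xi^*_m=0$ for $m>0$ and $\eta_m^*=0$ for $m<0$. So
\[
X=\sum\xi_m^*e^{im\theta},\qquad Y=\sum\eta_m^*e^{-im\theta}
\]
are boundary values of $H^2$ functions, and $\int XY=\xi_0^*\eta_0^*=1$. Here integrals over the circle are taken with respect to $d\theta/2\pi$. Put $W=\exp(-|\psi(Re^{i\theta})|^2)$. By the definition of $\eta_k$ and by \eqref{coef},
\[
\int_\Omega U\ol f\,d\mu\to\int tY,\qquad\int_\Omega f\,\ol U e^{|z|^2}d\mu\to\int X\bar t .
\]
Since $\|f\|_{L^2(\Omega,\mu)}=1$, the Cauchy--Schwarz inequality and \eqref{meas} give
\[
\Big|\int tY\Big|^2\le\int|t|^2W,\qquad\Big|\int X\bar t\Big|^2\le\int|t|^2/W
\]
for all $t$. Thus $\int|Y|^2/W\le1$ and $\int|X|^2W\le1$. As $\int XY=1$, equality holds in the Cauchy--Schwarz inequality, and $Y=W\ol X$.

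Now $XY=W|X|^2$ is a real $H^1$ function, so it is identically $1$. Both $X$ and $1/X$ lie in $H^2$, so $X$ is outer, with $|X|^2=1/W$. Therefore
\[
X=\xi_0^*e^{L(Re^{i\theta})},\qquad Y=\eta_0^*e^{-L(Re^{i\theta})},\qquad|\xi_0^*|^2=\exp\int\log(1/W).
\]
The functions $X/\xi_0^*$, $Y/\eta_0^*$ and the number $|\xi_0^*|$ do not depend on the subsequence. This proves (b), and shows that each Laurent coefficient of $a$ and $b$ converges to the corresponding coefficient of $e^L$ and $e^{-L}$.

\emph{Step 5: local boundedness.} By (a) and \eqref{xy}, $|x_n|\ge c/\sqrt{n!}$ and $|y_n|\ge c\sqrt{n!}$. With Step 2 this gives, for $m\ge0$ and nonnegative indices,
\[
\Big|\frac{x_{n-m}}{x_n}\Big|+\Big|\frac{y_{n+m}}{y_n}\Big|\le CR^m,\qquad\Big|\frac{x_{n+m}}{x_n}\Big|+\Big|\frac{y_{n-m}}{y_n}\Big|\le C\Big(\frac en\Big)^{m/2}.
\]
So $b$ is locally uniformly bounded for $R<|w|<\infty$. So is $a$, because $F=\sum x_kP_k$ and $|P_k|\le C_\rho\rho^k$ on $\{|\Phi|=\rho\}$ for $\rho>R$. Montel's theorem now gives (c).
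\end{proof}

\subsection{Analytic arcs}
Let $\Gamma$ again be an arbitrary Jordan curve, and let $\gamma\subset\Gamma$ be an open arc. We call a function \emph{holomorphic inside} along $\gamma$ if, for some open set $U\supset\gamma$, it is continuous on $U\cap\ol G$ and holomorphic on $U\cap G$. \emph{Holomorphic outside} is defined in the same way with $D$. Part (a) of the next proposition is classical, and much more is known \cite{Sa}.

\begin{proposition}\label{arcs}
The arc $\gamma$ contains an analytic arc in each of the following cases.
\begin{enumerate}
\item[(a)] $\bar z=S(z)$ on $\gamma$, where $S$ is holomorphic inside or holomorphic outside.
\item[(b)] $J(z,\bar z)=A(z)$ on $\gamma$, where $A$ is holomorphic inside and $J$ comes from an entire function $F\not\equiv0$.
\item[(c)] For $i=1,2$,
\[
J_i(z,\bar z)-c_iJ_i(z,S(z))=A_i(z)\qquad\text{on }\gamma .
\]
Here $J_1,J_2$ come from linearly independent entire functions $F_1,F_2$, the $c_i$ are nonzero constants, the $A_i$ are holomorphic inside, and $S$ is holomorphic outside.
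\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\chi$ map the unit disc conformally onto the relevant side of $\Gamma$. The functions $\chi+S\circ\chi$ and $i(\chi-S\circ\chi)$ are real on the circular arc $\chi^{-1}(\gamma)$. By reflection, $\chi$ continues analytically across this arc, and $\chi'\ne0$ at some point of it.

(b) At a point of $\gamma$ where $F\ne0$ we have $\partial_sJ(z,\bar z)\ne0$. Nearby, the implicit function theorem gives $\bar z=\Theta(z,A(z))$ with $\Theta$ holomorphic. Apply (a).

(c) If $S$ is constant on a subarc, apply (b). Otherwise, after shrinking $\gamma$, we may assume that $F_2^*(\bar z)$ and $F_2^*(S(z))$ do not vanish on $\gamma$. We may also assume $\varrho'(\bar z)\neq0$ there, where $\varrho=F_1^*/F_2^*$ is nonconstant. The Jacobian of
\[
(s,s')\mapsto\big(J_i(z,s)-c_iJ_i(z,s')\big)_{i=1,2}
\]
at $(\bar z,S(z))$ is then a nonzero multiple of $c_1\varrho(S(z))-c_2\varrho(\bar z)$. If it is nonzero at some point of $\gamma$, then nearby $\bar z=\Theta(z,A_1(z),A_2(z))$ with $\Theta$ holomorphic, and the right side is holomorphic inside. If it vanishes on all of $\gamma$, then locally $\bar z=\varrho^{-1}\big(c_1c_2^{-1}\varrho(S(z))\big)$, and the right side is holomorphic outside. In both cases (a) applies.
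\end{proof}

\section{The inverse problem for Gabor localization}\label{S3}

\subsection{Bargmann transform}
The Bargmann transform \cite[\S3.4]{Gr}, followed by a dilation, is a unitary map $f\mapsto F$ from $L^2(\R)$ onto $\mathcal F$ with
\[
|\mathcal V_\varphi f(x,\xi)|^2=|F(z)|^2e^{-|z|^2},\qquad z=\sqrt\pi(x-i\xi).
\]
It carries $H_\Omega$ to $T_{\widetilde\Omega}$, where $\widetilde\Omega$ is the image of $\Omega$ under the similarity $(x,\xi)\mapsto z$. It therefore suffices to prove the theorems for $T_\Omega$. Objects attached to $\Omega_i$ will carry the subscript $i$.

\subsection{Level curves}
\begin{lemma}\label{level}
Let $\Omega_1,\Omega_2$ have outer boundaries, with $R_1\le R_2$, and put $r=R_2/R_1$. Suppose that $T_{\Omega_1}$ and $T_{\Omega_2}$ have infinitely many common eigenfunctions. Then $\psi_2$ is a restriction of $\psi_1$. Moreover, there is a linearly independent sequence of common eigenfunctions along which $\lambda_1,\lambda_2\to0$ and
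\begin{equation}\label{ratio}
\lambda_2/\lambda_1=r^{2N}e^{o(N)},\qquad N=N(\lambda_1).
\end{equation}
\end{lemma}

\begin{proof}
By compactness of the operators, both eigenvalues tend to zero along any linearly independent sequence. Let $N'=\max_iN(\lambda_i)$, and pass to a subsequence with $N(\lambda_i)/N'\to\kappa_i$. Proposition~\ref{growth} shows that on $D_1\cap D_2$,
\[
\kappa_1g_1-\kappa_2g_2=\lim\frac{\log(\lambda_2/\lambda_1)}{2N'},
\]
which is a constant. Letting $z\to\infty$ we get $\kappa_1=\kappa_2=1$, and the constant is $\log r$. Hence $|\Phi_1|=|\Phi_2|$, and so $\Phi_1=\Phi_2$ near infinity.
\end{proof}

If $r=1$, the lemma gives $\Gamma_1=\Gamma_2$. From now on let $r>1$. We write $\psi=\psi_1$ and $\Phi=\Phi_1$, and translate so that $\psi(w)=w+O(1/w)$. The curve $\Gamma_2=\psi(\{|w|=R_2\})$ is analytic and surrounds $\Gamma_1$. We must show that $\psi(w)=w$, and we shall use the following criterion.

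\begin{lemma}\label{rigid}
Suppose that $L\in H^2(|w|>R_1)$ and
\begin{equation}\label{key}
\ol{\psi(w)}\,\big(\psi(r^2w)-\psi(w)\big)=L(r^2w)-L(w)+\mathrm{const}
\end{equation}
a.e. on $|w|=R_1$. Then $\psi(w)=w$.
\end{lemma}

\begin{proof}
Since $\psi$ is injective on $|w|\ge R_1$, the function $1/(\psi(r^2w)-\psi(w))$ is bounded and holomorphic for $|w|>R_1$. It vanishes at infinity. By \eqref{key}, the restriction of $\ol\psi$ to $|w|=R_1$ has only negative frequencies. So $\psi(w)=w+O(1/w)$ has only positive ones.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Here $\Omega_i=G_i$. Let $F$ run through the sequence of Lemma~\ref{level}, and use one base point $z_*\in G_1$ for both domains. Proposition~\ref{strong} applies to $\Omega_2$, and it defines $n$, $L$, $a$ and $b$. It is not available for $\Omega_1$, whose boundary may be rough.

\emph{Step 1: $F$ has no zeros outside $\Gamma_1$.} By Proposition~\ref{strong}, $FB\to\Phi'/\Phi$ in $D_2$. In $D_1$ we have
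\[
F(z)B(z)=\frac1{\lambda_1}\int_{\Omega_1}\frac{|F(t)|^2}{z-t}\,d\mu(t)+\frac1{\lambda_1}\int_{\Omega_1}\ol{F(t)}\,\frac{F(z)-F(t)}{z-t}\,d\mu(t).
\]
The first term is at most $1/\operatorname{dist}(z,\Gamma_1)$ in modulus. The second term is entire, and it is uniformly bounded on every large circle because the other two terms are. Hence it is locally uniformly bounded in $\C$. By Vitali's theorem,
\begin{equation}\label{prod}
FB\to\Phi'/\Phi\qquad\text{locally uniformly in }D_1 .
\end{equation}
So each compact subset of $D_1$ is eventually free of zeros of $F$, and Lemma~\ref{laplace} applies to $\Omega_1$. Comparing its formula for $F'/F$ with Proposition~\ref{strong}(c) gives $N/n\to1$. Lemma~\ref{laplace}(b) now reads
\begin{equation}\label{Jasy}
J(z,\ol{\psi(w)})=n^{-1}\,\ol{x_nw^{n+1}a(w)}\;e^{-z\ol{\psi(w)}}(1+o(1)),\qquad|w|>R_1 .
\end{equation}

\emph{Step 2: reflection in $\Gamma_2$.} Put $w^*=R_2^2/\bar w$ and $\Pi=\psi(\{R_1<|w|<r^2R_1\})$. The formula $S_2(\psi(w))=\ol{\psi(w^*)}$ defines a function that is holomorphic in $\Pi$, continuous on $\ol\Pi$, and equal to $\bar z$ on $\Gamma_2$. By \eqref{bdry} for $\Omega_2$, the function $h_2|_{G_2}$ continues holomorphically to $G_2\cup\Pi$, and the continuation satisfies
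\begin{equation}\label{refl}
J(z,S_2(z))=\lambda_2B(z)+h_2(z),\qquad z\in\ol\Pi .
\end{equation}
On the outer boundary of $\Pi$ we have $\ol{S_2(z)}\in\Gamma_1$ and $g_1=2\log r$. There $|J(z,S_2(z))|\le\sqrt{\lambda_1}e^{o(N)}$ by Lemma~\ref{laplace}(a). Also $|B|\le\lambda_1^{-1/2}r^{-2N}e^{o(N)}$ by \eqref{prod}, so $\lambda_2|B|\le\sqrt{\lambda_1}e^{o(N)}$ by \eqref{ratio}. The maximum principle gives
\begin{equation}\label{h2}
|h_2|\le\sqrt{\lambda_1}\,e^{o(N)}\qquad\text{on }G_2\cup\Pi .
\end{equation}
Thus $h_2$ is negligible in \eqref{refl}, locally uniformly in $\Pi$. Inserting \eqref{prod} and \eqref{Jasy}, we obtain
\[
a(w)\,\ol{a(w^*)}=\frac{n\lambda_2}{|x_n|^2R_2^{2n+2}}\;e^{\psi(w)\ol{\psi(w^*)}}(1+o(1)),\qquad R_1<|w|<r^2R_1 .
\]
By Proposition~\ref{strong}(b) and (c), $a$ therefore converges for $R_1<|w|<R_2$. By the maximum principle it converges locally uniformly in the whole region $R_1<|w|<\infty$. The limit has no zeros, by Hurwitz's theorem. So $L$ continues holomorphically to $|w|>R_1$, and $a\to e^L$ there. The last display also gives
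\[
L(w)=\psi(w)\ol{\psi(w^*)}-\ol{L(w^*)}+\text{const},
\]
which shows that $L$ is continuous up to $|w|=R_1$.

\emph{Step 3: analytic arcs are dense in $\Gamma_1$.} Eliminate $B$ between \eqref{refl} and \eqref{bdry} for $\Omega_1$:
\begin{equation}\label{elim}
\frac{J(z,\bar z)}{\lambda_1}-\frac{J(z,S_2(z))}{\lambda_2}=A(z):=\frac{h_1(z)}{\lambda_1}-\frac{h_2(z)}{\lambda_2},\qquad z\in\Gamma_1 .
\end{equation}
The function $A$ is holomorphic in $G_1$ and continuous on $\ol{G_1}$, while $S_2$ is holomorphic outside along $\Gamma_1$. Apply Proposition~\ref{arcs}(c) to two members of our sequence. It shows that every arc of $\Gamma_1$ contains an analytic arc.

\emph{Step 4: reflection in $\Gamma_1$.} Let $\gamma\subset\Gamma_1$ be an open analytic arc. Then $\psi$ continues conformally across $\Phi(\gamma)$. For $w$ near $\Phi(\gamma)$ with $|w|>R_1$, put $z=\psi(R_1^2/\bar w)\in G_1$. Both $\ol{\psi(w)}$ and $\ol{\psi(r^2w)}$ are holomorphic functions of $z$, and on $\gamma$ they equal $\bar z$ and $S_2(z)$. Hence \eqref{elim} continues to
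\[
\frac{J(z,\ol{\psi(w)})}{\lambda_1}-\frac{J(z,\ol{\psi(r^2w)})}{\lambda_2}=A(z).
\]
By Lemma~\ref{laplace}(a), $|h_1|\le\sqrt{\lambda_1}e^{o(N)}$ on $\ol{G_1}$. With \eqref{h2} and $\lambda_2\ge\lambda_1e^{o(N)}$, this gives $|A|\le\lambda_1^{-1/2}e^{o(N)}$. For fixed $w$ the first term on the left is exponentially larger, so the quotient of the two terms on the left tends to $1$. By \eqref{Jasy} and Step 2,
\[
\frac{\lambda_1}{\lambda_2}\,r^{2n+2}\to\exp\Big(L(w)-L(r^2w)+\bar z\big(\psi(r^2w)-\psi(w)\big)\Big).
\]
The left side depends neither on $w$ nor on $\gamma$. Letting $w$ tend to $\Phi(\gamma)$, and using Step 3, we find that
\[
\exp\Big(L(w)-L(r^2w)+\ol{\psi(w)}\big(\psi(r^2w)-\psi(w)\big)\Big)
\]
is constant on a dense subset of $|w|=R_1$. The exponent is continuous on this circle, so it is constant. This is \eqref{key}. By Lemma~\ref{rigid}, $\psi(w)=w$, and $\Omega_1,\Omega_2$ are concentric discs. \qed

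\subsection{Proof of Theorem~\ref{T2}}
(a) Again let $r>1$. Proposition~\ref{strong} now applies to both sets. The coefficients $x_k,y_k$ are the same for both, so part (a) of that proposition shows that the two indices $n$ eventually agree. By part (c), the two functions $L$ agree for $|w|>R_2$. Thus a single $L\in H^2(|w|>R_1)$ satisfies \eqref{szego} on both circles.

The function $L(w)+\ol{L(w^*)}-\psi(w)\ol{\psi(w^*)}$ is holomorphic for $R_1<|w|<r^2R_1$ and constant on $|w|=R_2$. Hence it is constant. Let $|w|\to R_1$ and conjugate:
\[
\ol{L(w)}+L(r^2w)=\ol{\psi(w)}\,\psi(r^2w)+\text{const}\qquad\text{a.e. on }|w|=R_1 .
\]
Subtracting \eqref{szego} for $R=R_1$ gives \eqref{key}, and Lemma~\ref{rigid} completes the proof.

(b) Since $\Gamma_1$ is not a circle, (a) gives $\Gamma_1=\Gamma_2=:\Gamma$. Suppose that $\sigma=\chi_{\Omega_1}-\chi_{\Omega_2}$ is not zero a.e. By Luecking's theorem \cite{Lu}, a compactly supported complex measure whose moment matrix $(\int z^j\bar z^kd\nu)_{j,k}$ has finite rank is finitely supported. So $T_{\Omega_1}-T_{\Omega_2}$ has infinite rank, and $\lambda_1\ne\lambda_2$ for infinitely many common eigenfunctions $F$.

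For these $F$, the function $(\lambda_1-\lambda_2)B=Q_1-Q_2$ is holomorphic off the support of $\sigma$, which is a compact subset of $G$. By \eqref{bdry}, $J(z,\bar z)=A(z)$ on $\Gamma$, where $A$ is holomorphic inside. By Proposition~\ref{arcs}(b), every arc of $\Gamma$ contains an analytic arc.

It remains to exclude a corner, that is, a point $z_0$ where two analytic arcs meet at an angle $\theta\ne0,\pi,2\pi$. Let $S_\pm$ be the holomorphic functions near $z_0$ that equal $\bar z$ on these arcs. Both $J(z,S_\pm(z))$ coincide with $A$ in $G$ near $z_0$. So $J(z,S_+(z))=J(z,S_-(z))$ in a neighborhood of $z_0$ independent of $F$. To first order, the reflections $\ol{S_+}$ and $\ol{S_-}$ differ by a rotation through $\pm2\theta$. Hence this neighborhood contains a point $z$ with $\ol{S_+(z)}\in D$ and $\ol{S_-(z)}\in G$. Lemma~\ref{laplace} applies, by Proposition~\ref{strong}(c). It shows that $J(z,S_+(z))$ is exponentially larger than $J(z,S_-(z))$, a contradiction. \qed

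\subsection{Consequences of Theorem~\ref{T1}}
\begin{corollary}
For distinct Jordan domains $\Omega_1,\Omega_2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H_{\Omega_1}$ and $H_{\Omega_2}$ commute.
\item[(b)] Some orthonormal basis of $L^2(\R)$ has Gabor transforms that are orthogonal over $\Omega_1$ and over $\Omega_2$.
\item[(c)] $\Omega_1$ and $\Omega_2$ are concentric discs.
\end{enumerate}
The basis in (b) then consists, up to phase factors, of the Hermite functions shifted to the common center.
\end{corollary}

\begin{proof}
Both (a) and (b) say that the operators have a common orthonormal basis of eigenfunctions, so they imply (c) by Theorem~\ref{T1}. The converse and the last statement follow from Daubechies' theorem, since the eigenvalues of a disc are simple.
\end{proof}

\subsection{Remark on general symbols}\label{symbols}
Theorem~\ref{T1} fails if indicator functions are replaced by positive analytic weights. The following example is a Fock space relative of the orthogonality of Gegenbauer polynomials on ellipses \cite{ANPV}.

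Fix $\kappa>0$. For $\alpha>\beta>0$ with $\alpha^2-\beta^2=\kappa$, and $z=x+iy$, put
\[
q=1-\frac{x^2}{\alpha^2}-\frac{y^2}{\beta^2},\qquad\Lambda(q)=\chi_{\{q>0\}}\sum_{m\ge0}\frac{(\alpha^2\beta^2q)^m}{(m!)^2}.
\]
The symbols $\sigma_\alpha=e^{|z|^2}\Lambda(q)$ are positive and analytic on confocal ellipses. We claim that their operators have a common eigenbasis. Consider the Mathieu-type operator
\[
\mathcal L=\kappa(\partial^2+z^2)-z\partial(z\partial+2)=(\kappa-z^2)\partial^2-3z\partial+\kappa z^2 .
\]
Since $\partial^2+z^2$ is symmetric and bounded relative to $z\partial$, the operator $\mathcal L$ is self-adjoint on $\mathcal F$ with compact resolvent. On the even and on the odd functions it is a Jacobi matrix with nonzero off-diagonal entries, so it has simple eigenvalues on each of these subspaces. Its transpose is $\mathcal L^t=(\kappa-z^2)\partial^2-z\partial+1+\kappa z^2$, and the chain rule gives
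\[
\operatorname{Im}\mathcal L^t\big(\Lambda(q)\big)=-\frac{2\kappa xy}{\alpha^2\beta^2}\Big((q\Lambda')'-\alpha^2\beta^2\Lambda\Big)(q)=0
\]
in the sense of distributions. The jump of $\Lambda$ contributes nothing, because $q\,\delta(q)=0$. Hence
\[
\int(\mathcal LF)\,\ol P\,\sigma_\alpha\,d\mu=\int F\,\ol{\mathcal LP}\,\sigma_\alpha\,d\mu
\]
for all entire $F$ and $P$. Since $\sigma_\alpha$ is also even, the even and odd eigenfunctions of $\mathcal L$ are orthogonal for every measure $\sigma_\alpha d\mu$, which proves the claim.

\section{The inverse problem with two eigenfunctions}\label{S4}

We now prove Theorem~\ref{T3}. Write $G=\Omega_1$, and use primes for the objects attached to $G'=\Omega_2$. In this section the subscript $i=1,2$ labels the two common eigenfunctions $F_i$. We use one base point for both domains; its position plays no role here. By the Schoenflies theorem, each point of $\Gamma$ has arbitrarily small neighborhoods $U$ such that $U\cap\Gamma$ is an open arc and $U\cap D$ is connected. All neighborhoods of points of $\Gamma$ below are chosen in this way.

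\subsection{The domains are nested}
Let $D_\infty$ be the unbounded component of $D\cap D'$. By \eqref{borel}, $Q_1/\lambda_1=Q_1'/\lambda_1'$ on $\ol{D_\infty}$. Suppose that some point of $\partial D_\infty$ lies outside $\ol{G'}$. It belongs to $\Gamma$, and has a neighborhood $U$ disjoint from $\ol{G'}$. Then $U\cap D\subset D_\infty$, and
\[
J_1(z,\bar z)=h_1(z)+\frac{\lambda_1}{\lambda_1'}Q_1'(z)\qquad\text{on }U\cap\Gamma .
\]
The right side is holomorphic inside, so Proposition~\ref{arcs}(b) contradicts the hypothesis on $\Gamma$. Hence $\partial D_\infty\subset\ol{G'}$. This means that $D_\infty=D'$, and so $G\subset G'$.

Assume from now on that $G\ne G'$. The functions
\[
K_i=h_i'+\frac{\lambda_i'}{\lambda_i}Q_i
\]
are continuous on $\ol{G'}$ and holomorphic in $G'\cap D$. They satisfy
\begin{align}
J_i(z,\bar z)&=K_i(z)&&\text{on }\Gamma',\label{outer}\\
J_i(z,\bar z)-\frac{\lambda_i}{\lambda_i'}K_i(z)&=h_i(z)-\frac{\lambda_i}{\lambda_i'}h_i'(z)&&\text{on }\Gamma\cap G'.\label{inner}
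\end{align}
The right side of \eqref{inner} is holomorphic inside along $\Gamma\cap G'$.

Some arc of $\Gamma'$ lies in $D$. By \eqref{outer} and Proposition~\ref{arcs}(b), it contains an analytic arc. Let $S$ be the holomorphic function that equals $\bar z$ on this arc, and let $V$ be the adjacent component of $G'\cap D$. Then
\begin{equation}\label{curve}
J_i(z,S(z))=K_i(z),\qquad i=1,2,
\end{equation}
on an open subset of $V$. Since $G'$ is connected and $V\ne G'$, the boundary of $V$ contains a point of $\Gamma\cap G'$. Choose a neighborhood $U\subset G'$ of that point. Then $U\cap D\subset V$, and we put $\gamma=U\cap\Gamma$. We shall continue \eqref{curve} up to $\gamma$.

\subsection{Continuation to the inner boundary}
The following argument is a boundary version of the classical Iversen property of implicit functions. Let $\Sigma$ be the irreducible component of the analytic set
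\[
\{(z,s)\in V\times\C:\ J_i(z,s)=K_i(z),\ i=1,2\}
\]
that contains the piece of the graph of $S$ in \eqref{curve}. It is a curve, closed in $V\times\C$, on which neither $z$ nor $s$ is constant. In particular, its projection to $V$ is an open map.

\begin{lemma}\label{reach}
The closure $\ol\Sigma$ of $\Sigma$ in $\C^2$ contains a point $(z_0,s_0)$ with $z_0\in\gamma$.
\end{lemma}

\begin{proof}
The set $E=\{z:(z,0)\in\Sigma\}$ is closed and discrete in $V$. On $V\setminus E$ define
\[
v(z)=\sup\{-\log|s|:(z,s)\in\Sigma\},\qquad\sup\emptyset=-\infty .
\]
Since $\Sigma$ is closed, $v$ is upper semicontinuous, and the supremum is attained whenever $v(z)>-\infty$. At a point of $\Sigma$ where it is attained, parametrize a local branch of $\Sigma$ as $(z+t^m,s(t))$. Then $v(z+t^m)\ge-\log|s(t)|$, with equality at $t=0$. Averaging over circles in $t$ shows that $v$ is subharmonic.

Suppose the lemma is false. Then $E$ does not accumulate on $\gamma$, and $v(z)\to-\infty$ as $z$ tends to any point of $\gamma$. Set $v=-\infty$ on $U\cap\ol G$. We obtain a subharmonic function on the connected open set $(V\cup U)\setminus E$ that equals $-\infty$ on a nonempty open subset. Hence $v\equiv-\infty$, which is impossible because $\Sigma$ projects onto a nonempty open set.
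\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Take $(z_0,s_0)$ as in Lemma~\ref{reach}. By continuity, $J_1(z,s)=K_1(z)$ at all points of $\ol\Sigma$ with $z\in\gamma$. Choose a disc $\Delta$ centered at $s_0$ such that $F_1^*(s)\ne0$ and $J_1(z_0,s)\ne K_1(z_0)$ for $s\in\ol\Delta\setminus\{s_0\}$. Then choose a neighborhood $U_0\subset U$ of $z_0$ such that $J_1(z,s)\ne K_1(z)$ on $U_0\times\partial\Delta$.

The projection of $\Sigma\cap((U_0\cap D)\times\Delta)$ is nonempty, open and closed in $U_0\cap D$, so it is all of $U_0\cap D$. Consequently, for each $z_1\in U_0\cap\Gamma$ there is $s_1\in\Delta$ with $(z_1,s_1)\in\ol\Sigma$.

If always $s_1=s_0$, then $K_1(z)=J_1(z,s_0)$ on $U_0\cap\Gamma$. By \eqref{inner} and Proposition~\ref{arcs}(b), $\Gamma$ then contains an analytic arc, a contradiction.

Otherwise, fix $(z_1,s_1)$ with $s_1\ne s_0$, so that $\partial_sJ_1(z_1,s_1)\ne0$. Near this point, the solutions of $J_1(z,s)=K_1(z)$ form a graph $s=S_1(z)=\Theta(z,K_1(z))$, with $\Theta$ holomorphic. On a small neighborhood $U_1$ of $z_1$, the function $S_1$ is continuous, and it is holomorphic in $U_1\cap D$. Since $(z_1,s_1)\in\ol\Sigma$ and the projection of $\Sigma$ is open, $\Sigma$ contains an open piece of this graph over $U_1\cap D$. By the identity theorem, $J_2(z,S_1(z))=K_2(z)$ throughout $U_1\cap D$, and by continuity also on $U_1\cap\Gamma$. Now \eqref{inner} becomes
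\[
J_i(z,\bar z)-\frac{\lambda_i}{\lambda_i'}J_i(z,S_1(z))=h_i(z)-\frac{\lambda_i}{\lambda_i'}h_i'(z)\qquad\text{on }U_1\cap\Gamma,\quad i=1,2 .
\]
By Proposition~\ref{arcs}(c), $\Gamma$ again contains an analytic arc. This contradiction shows that $G=G'$. \qed

\medskip
We do not know whether a fixed finite number of eigenfunctions suffices for every non-circular Jordan domain. We also leave open the recovery of holes behind an analytic outer boundary, and the analogue of Theorem~\ref{T1} for wavelet localization.

\end{document}
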